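\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\JJJ}{\mathscr{J}}
\newcommand{\KKK}{\mathscr{K}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
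\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}

\title[Universal Hitchin moduli spaces via a quarter turn]{Universal Hitchin moduli spaces via a quarter turn of the Higgs field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'{\i}a-Prada and Trautwein have constructed complex structures and pseudo-K\"ahler metrics on open subsets of two universal moduli spaces over Teichm\"uller space, for small values of a coupling constant. We give a short proof of their two main theorems, valid on the whole stable locus and for every value of the constant. We differentiate a single map, which sends a solution of Hitchin's equations to the flat connection obtained after multiplying the Higgs field by $-i$. Integrability, closedness and the signature of the metrics then follow from Goldman's symplectic form by linear algebra. We also observe that the cubic term in the coupled harmonic equations vanishes, so that the two moduli spaces coincide.
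\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface and $G$ a connected semisimple complex Lie group, with maximal compact subgroup $K$. For each complex structure $J$ on $\Sigma$, the work of Hitchin, Simpson, Donaldson and Corlette \cite{Hit87,Sim88,Don87,Cor} identifies the moduli space of $G$-Higgs bundles with that of flat $G$-connections. The second space does not depend on $J$, but the hyperk\"ahler metric $\bg$ produced by this identification does. One is thus led to study the family of all these metrics over the Teichm\"uller space $\cT$.

\'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'{\i}a-Prada and Trautwein \cite{AGGT} approach this family by symplectic reduction. They fix an area form $\omega$ of total volume $V$ and consider the \emph{coupled Hitchin equations}
\begin{equation}\label{eq:cHit}
F_A-[\varphi,\tau(\varphi)]=0,\qquad \dbar_{J,A}\varphi=0,\qquad S_J=\frac{2\pi\chi(\Sigma)}{V},
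\end{equation}
where $S_J$ is the scalar curvature of $\omega(\cdot,J\cdot)$. Let $\cU^{Hit}(G)$ be the space of solutions modulo unitary automorphisms covering the group $\HHH$ of Hamiltonian diffeomorphisms. It maps to the universal moduli space of Higgs bundles $\cU^{Higgs}(G)$, and to the moduli space $\cN=\mu_\HHH^{-1}(0)/\HHH$ of constant scalar curvature K\"ahler (cscK) metrics. The space of fields carries explicit $2$-forms $\bom^\II_{\alpha,\varepsilon}=\varepsilon\bom_\JJJ+\alpha\bsi^\II$, recalled in Section~\ref{sec:coupled}. The main theorem of \cite{AGGT}, their Theorem~1.1, concerns small $\alpha$ and an open set which depends on $\alpha$ and $\varepsilon$. We prove it in the following stronger form.

\begin{theorem}\label{thm:I}
Let $g(\Sigma)\geqslant2$, $V>0$, $\varepsilon\in\{-1,1\}$, and let $\alpha>0$ be arbitrary. The stable solutions of \eqref{eq:cHit} form a non-empty open subset $\cU^*\subset\cU^{Hit}(G)$. It has a complex structure $\II$, independent of $\alpha$ and $\varepsilon$, for which the maps
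\[
\cU^*\longrightarrow\cU^{Higgs}(G),\qquad \cU^*\longrightarrow\cN
\]
are holomorphic, and $\bom^\II_{\alpha,\varepsilon}$ descends to a closed $(1,1)$-form on $\cU^*$. The tensor $\bg^\II_{\alpha,\varepsilon}=\bom^\II_{\alpha,\varepsilon}(\cdot,\II\cdot)$ has these properties:
\begin{enumerate}
\item for $\varepsilon=1$ it may degenerate, but at each point it does so for at most $3g(\Sigma)-3$ values of $\alpha$, and it is positive definite there for small $\alpha$;
\item for $\varepsilon=-1$ it is a pseudo-K\"ahler metric, with $\dim_\CC\cN$ negative complex directions.
\end{enumerate}
In both cases it restricts to $\alpha\bg$ on the fibres over $\cN$. The map $\cU^*\to\cN$ is a K\"ahler fibration, with coupling form $\bom^\II_{1,0}=\bsi^\II$ and associated K\"ahler Ehresmann connection.
\end{theorem}

By a \emph{K\"ahler fibration} we mean a holomorphic submersion with a closed real $(1,1)$-form, the coupling form, which is K\"ahler on the fibres. Its \emph{K\"ahler connection} is the orthogonal complement of the fibres. This is the condition from which \cite{AGGT} draw their last assertion. In their Section~3.1 they also describe the parallel transport of such a connection as isometric. Here it is symplectic, but it is not isometric in general (Remark~\ref{rem:transport}), so the assertion cannot be read in that way.

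The proof is as follows. Write $\varphi=\psi^{1,0}$ with $\psi$ unitary. A solution gives two flat connections,
\[
D=A+i\psi,\qquad D'=A+iJ\psi,
\]
which are related by the quarter turn $\varphi\mapsto-i\varphi$. The first identifies the universal moduli space with a product, one of whose factors is the moduli space $\cM$ of flat connections. The second defines another map to $\cM$, whose derivative is computed in one line. Pulling back Goldman's form by the two maps gives two closed complex $2$-forms. The average of their real parts is $\bsi^\II$, and their imaginary parts give the integrability of $\II$. Apart from the classical results listed in Section~\ref{ssec:classical}, the only analysis needed is the invertibility of one Laplacian on $0$-forms.

The second main theorem of \cite{AGGT} concerns the moduli space $\cU^{Harm}(G)^\varepsilon_\alpha$ of solutions of the \emph{coupled harmonic equations}
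\begin{equation}\label{eq:cHarm}
\begin{gathered}
F_A-\tfrac12[\psi\wedge\psi]=0,\qquad d_A\psi=0,\qquad d_A^*\psi=0,\\
S_J-\alpha*d\big(B(\Lambda_\omega F_A,*\psi)\big)=\frac{2\pi\chi(\Sigma)}{V},
\end{gathered}
\end{equation}
and a second family of forms $\bom^\JJ_{\alpha,\varepsilon}=\varepsilon\bom_\JJJ+\alpha\bsi^\JJ$. The same derivative proves it as well (cf.\ \cite[Theorem~1.2]{AGGT}).

\begin{theorem}\label{thm:J}
Under the hypotheses of Theorem~\ref{thm:I}, $\cU^{Harm}(G)^\varepsilon_\alpha=\cU^{Hit}(G)$. The open subset $\cU^*\cong\cN\times\cM$ has the product complex structure $\JJ$, and its map to the universal moduli space of flat connections $\cU^{Flat}(G)$ is holomorphic. The form $\bom^\JJ_{\alpha,\varepsilon}$ descends to $\cU^*$, where
\[
\bom^\JJ_{\alpha,\varepsilon}=dd^c_\JJ\Big(\varepsilon\nu_\cN+\frac\alpha2\|\psi\|^2_{L^2}\Big)
\]
for a global potential $\nu_\cN$ of the K\"ahler form induced on $\cN$ by $\bom_\JJJ$. The tensor $\bg^\JJ_{\alpha,\varepsilon}=\bom^\JJ_{\alpha,\varepsilon}(\cdot,\JJ\cdot)$ satisfies \textup{(1)} and \textup{(2)}, and restricts to $\alpha\bg$ on the fibres over $\cN$.
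\end{theorem}

Two other works are close to ours. Collier, Toulisse and Wentworth \cite{CTW} construct the stable part of $\cU^{Higgs}(G)$ by Kuranishi slices. They obtain the coupling form, a tensor which is our $\Theta$ up to normalization, and the fact that the coupling form is non-positive on horizontal vectors. Hitchin \cite{Hit26} works on $\cT\times\cM$ and averages the trivial connection over the circle action. He proves integrability by computing the curvature of the resulting connection and the variation of the hyperk\"ahler metric. We owe to his paper the use of the product and of the circle action, and the use of the top power of the fibrewise holomorphic symplectic form. The quarter turn appears there, and earlier in To\v si\'c's work on the energy \cite{Tos}. For the singular points, which we do not treat, see \cite{Sim94,Cao}.

The simplification offered here is that one globally closed form replaces both the slice theorem of \cite{CTW} and the curvature and variation computations of \cite{Hit26}. The indefinite gauge fixing and the perturbation argument of \cite{AGGT} are not needed. No result of these three papers is used.

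\section{Flat connections and Higgs bundles}

\subsection{Harmonic triples and the hyperk\"ahler structure}

Fix a principal $K$-bundle $E_K$ over $\Sigma$, with complexification $E_G$, and let $\KKK\subset\GGG$ be their gauge groups. Let $B$ be minus the Killing form, which is positive on $\liek$, and let $\tau$ be the conjugation fixing $\liek$. Put $\Omega^p(\liek)=\Omega^p(\Sigma,E_K(\liek))$ and
\[
\XXX=\JJJ\times\AAA\times\Omega^1(\liek),
\]
where $\JJJ$ is the space of oriented complex structures on $\Sigma$ and $\AAA$ is the space of connections on $E_K$. On $1$-forms we write $Ja=-a\circ J=*a$. A triple $x=(J,A,\psi)$ defines a connection $D=A+i\psi$ on $E_G$ and a Higgs field $\varphi=\frac12(\psi+iJ\psi)$. We call it \emph{harmonic} if
\begin{equation}\label{eq:harm}
F_A-\tfrac12[\psi\wedge\psi]=0,\qquad d_A\psi=0,\qquad d_AJ\psi=0.
\end{equation}
The first two equations say that $D$ is flat, and the last two that $\dbar_{J,A}\varphi=0$. Together they are the first two equations in \eqref{eq:cHit}. Accordingly $\GGG$ acts on $\XXX$ in two ways, through $D$ and through the pair $(\dbar_{J,A},\varphi)$.

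Let $W=\Omega^1(\liek)\oplus\Omega^1(\liek)$, and identify $(a,b)\in W$ with the variation $a+ib$ of $D$. Given $J$, this space has the metric $\bg$ with $|(a,b)|^2=\int B(a\wedge Ja)+\int B(b\wedge Jb)$, and the orthogonal complex structures
\[
\bI(a,b)=(Ja,-Jb),\qquad \bJ(a,b)=(-b,a),\qquad \bK(a,b)=\bI\bJ(a,b)=(-Jb,-Ja).
\]
Put $\omega_\bL=\bg(\bL\cdot,\cdot)$ for $\bL=\bI,\bJ,\bK$. The quaternion relations give
\begin{equation}\label{eq:quat}
\omega_\bI(\bK\cdot,\bK\cdot)=-\omega_\bI,\qquad \omega_\bJ(\bK\cdot,\bK\cdot)=-\omega_\bJ,\qquad \omega_\bI(\bK\cdot,\cdot)=\omega_\bI(\cdot,\bK\cdot)=-\omega_\bJ .
\end{equation}
The form $\Omega_\bI=\omega_\bJ+i\omega_\bK$ is complex bilinear for $\bI$. The form $\Omega_\bJ=\omega_\bI-i\omega_\bK$ equals $\int B(\dot D_1\wedge\dot D_2)$, and so does not depend on $J$.

For $u\in\Omega^0(\liek)$ let $Pu=(d_Au,[\psi,u])$. The element $u_1+iu_2$ of the Lie algebra of $\GGG$ acts by $-Pu_1-\bJ Pu_2$ for the first action, and by $-Pu_1-\bI Pu_2$ for the second. For $w=(a,b)$, Stokes' theorem gives
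\begin{equation}\label{eq:mm}
\begin{aligned}
\omega_\bI(Pu,w)&=-\textstyle\int B(u,\,d_Aa-[\psi\wedge b]),\\
\omega_\bK(Pu,w)&=\textstyle\int B(u,\,d_Ab+[a\wedge\psi]),\\
\omega_\bJ(Pu,w)&=-\textstyle\int B(u,\,d_AJb+[a\wedge J\psi]).
\end{aligned}
\end{equation}
The three expressions paired with $u$ are the linearizations of \eqref{eq:harm} at fixed $J$.

Let $Z$ be the set of harmonic triples for which $P$ is injective. This is an open condition, because $P^*P$ is elliptic. The following lemma goes back to \cite{Hit87}.

\begin{lemma}\label{lem:hodge}
Let $x\in Z$ and $O=\im P$. There is an orthogonal decomposition
\[
W=H\oplus O\oplus\bI O\oplus\bJ O\oplus\bK O,
\]
with $\im d_D=O\oplus\bJ O$ and $\ker d_D=H\oplus O\oplus\bJ O$. The projection $w\mapsto w_0$ onto $H$ commutes with $\bI,\bJ,\bK$ and depends smoothly on $x$.
\end{lemma}

\begin{proof}
By gauge invariance, elements of $O$ solve the linearized equations. By \eqref{eq:mm}, $O$ is then orthogonal to $\bI O$, $\bJ O$ and $\bK O$, so the four spaces are mutually orthogonal. The Laplacian $P^*P$ is invertible, and $P(P^*P)^{-1}P^*$ is the orthogonal projection onto $O$. Its conjugates by $\bI,\bJ,\bK$ project onto the other three spaces. Let $H$ be the common kernel of the four projections. Finally, $d_D(u_1+iu_2)=Pu_1+\bJ Pu_2$, and $\ker d_D=(\bI O+\bK O)^\perp$ by \eqref{eq:mm}.
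\end{proof}

Thus $H\cong H^1(d_D)$, and the restriction of $\bg$ to $H$ is Hitchin's hyperk\"ahler metric.

\subsection{The classical moduli spaces}\label{ssec:classical}

We rely on the following four results.

\smallskip\noindent
(A) \emph{Non-abelian Hodge theory} \cite{Hit87,Sim88,Sim92,Don87,Cor}. Fix $J$. The $\GGG$-orbit of a flat connection contains a harmonic triple if and only if the connection is reductive. The $\GGG$-orbit of a Higgs bundle contains one if and only if the bundle is polystable. In both cases the triple is unique up to $\KKK$. It lies in $Z$ exactly when there are no infinitesimal automorphisms, that is, when the connection is irreducible, or equivalently the Higgs bundle is stable.

\smallskip\noindent
(B) \emph{Flat connections} \cite{Gol}. The irreducible flat connections modulo $\GGG$ form a complex orbifold $\cM$, whose charts carry smooth families of flat connections. Its tangent space at $[D]$ is $H^1(d_D)$, and $\Omega_\bJ$ descends to a closed $2$-form on $\cM$.

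\smallskip\noindent
(C) \emph{Teichm\"uller space} \cite{EE,BE}. The quotient $\cT=\JJJ/\Diff_0(\Sigma)$ is a contractible Stein manifold. The projection $\JJJ\to\cT$ is a principal bundle, and is holomorphic for the complex structure $\dot J\mapsto J\dot J$.

\smallskip\noindent
(D) \emph{cscK metrics} \cite{Fuj,Don03}. Let $\bom_\JJJ(\dot J_1,\dot J_2)=\frac12\int\tr(J\dot J_1\dot J_2)\,\omega$. The K\"ahler quotient $\cN=\{J:S_J\text{ is constant}\}/\HHH$ is a K\"ahler manifold, and the projection onto it has smooth local sections. Its K\"ahler form pulls back to the restriction of $\bom_\JJJ$. Its tangent vectors are represented by those $\dot J$ for which both $\dot J$ and $J\dot J$ preserve the cscK condition to first order, and its complex structure is $\dot J\mapsto J\dot J$. Hence $\pi\colon\cN\to\cT$ is holomorphic. It is a surjective submersion, by uniformization and Moser's theorem.

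\smallskip
At orbifold points of $\cM$, all statements and proofs are understood in uniformizing charts. The connections whose stabilizer is the centre of $G$ form an open subset of $\cM$ which is a manifold, and this subset is non-empty. To see this, choose $a_1,b_1$ generating a dense subgroup of the universal cover $\widetilde K$ \cite{Aue}. Every element of $\widetilde K$ is a commutator \cite{Got}, so we can solve $[a_1,b_1][a_2,b_2]=c$, where $c\in\pi_1(K)$ is the topological type of $E_K$. Sending the other generators of $\pi_1(\Sigma)$ to $1$, we obtain a flat connection on $E_K$ with dense holonomy in $K$.

\section{Coupling forms and coupled equations}\label{sec:coupled}

In this section we recall the definitions of \cite{AGGT}, in quaternionic notation. Write tangent vectors to $\XXX$ as $v=(\dot J,w)$ with $w=(a,\dot\psi)\in W$, and put
\[
e=e(\dot J)=(\psi\circ\dot J,0)\in W .
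\]
Since $\dot J$ anticommutes with $J$, we have $e(J\dot J)=\bI e(\dot J)$ and $\bK e=(0,-\psi\circ J\dot J)$. If a vector $w$ depends linearly on $v$ and $\theta$ is a $2$-form, we write $\theta[w]$ for the $2$-form $(v_1,v_2)\mapsto\theta(w_1,w_2)$. The complex structures and coupling forms on $\XXX$ are
\begin{align}
\II(\dot J,w)&=(J\dot J,\bI w+\bJ e),&\bsi^\II&=\omega_\bI[w-\tfrac12\bK e]-\tfrac14\omega_\bI[e],\label{eq:defI}\\
\JJ(\dot J,w)&=(J\dot J,\bJ w),&\bsi^\JJ&=\omega_\bJ[w-e-\bK e]-\omega_\bI[e].\label{eq:defJ}
\end{align}
These are the explicit expressions of \cite[Proposition~5.6 and Corollary~3.7]{AGGT}, and we take them as definitions. The structure $\II$ multiplies $a^{0,1}$ and $\dot\varphi$ by $i$. For the action on Higgs pairs, an element $\gamma\in\GGG$ sends $(a^{0,1},\dot\varphi)$ to $(\Ad_\gamma a^{0,1}+\xi\circ\dot J,\Ad_\gamma\dot\varphi)$, for some $(1,0)$-form $\xi$. Hence this action preserves $\II$.

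Let $\Aut_0(E_K)$ and $\widetilde\GGG$ be the groups of automorphisms of $E_K$ and $E_G$ which cover $\Diff_0(\Sigma)$, and let $\widetilde\KKK\subset\Aut_0(E_K)$ be the subgroup covering $\HHH$. The spaces $\cU^{Flat}(G)$ and $\cU^{Higgs}(G)$ are the quotients by $\widetilde\GGG$ of the sets of reductive flat triples and of polystable Higgs triples. Their complex structures are the ones induced by $\JJ$ and $\II$, meaning that the differential of the projection is complex linear. That such structures exist on the stable loci is part of what we prove.

The spaces $\cU^{Hit}(G)$ and $\cU^{Harm}(G)^\varepsilon_\alpha$ are the quotients by $\widetilde\KKK$ of the solution sets of \eqref{eq:cHit} and \eqref{eq:cHarm}. We set $\cU^*=\{x\in Z:S_J\text{ is constant}\}/\widetilde\KKK$, which is open in $\cU^{Hit}(G)$. A form on $\XXX$ \emph{descends} to a quotient if its restriction to the solution set is a pull-back.

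\begin{lemma}\label{lem:cubic}
The systems \eqref{eq:cHit} and \eqref{eq:cHarm} have the same solutions.
\end{lemma}

\begin{proof}
Let $\psi_1,\psi_2$ be the components of $\psi$ in an oriented orthonormal frame. The equation $F_A=\frac12[\psi\wedge\psi]$ gives $\Lambda_\omega F_A=[\psi_1,\psi_2]$. By invariance of $B$, this is orthogonal to both $\psi_1$ and $\psi_2$. So $B(\Lambda_\omega F_A,*\psi)=0$.
\end{proof}

\section{Universal moduli spaces}

In this section we identify the universal moduli spaces with products, and then differentiate the quarter turn.

\subsection{The product structure}

\begin{lemma}\label{lem:ift}
Let $x_0\in Z$. For every flat triple $x$ near $x_0$ there is $u(x)\in\Omega^0(\liek)$ with $e^{iu(x)}\cdot x\in Z$, where $u(x_0)=0$ and $u$ is continuous, and smooth in smooth families. The same holds for Higgs triples and the second action of $\GGG$.
\end{lemma}

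\begin{proof}
Only one equation of \eqref{eq:harm} has to be solved: the third in the flat case, where we put $\bL=\bJ$, and the first in the Higgs case, where we put $\bL=\bI$. The element $iu$ moves $x_0$ in the direction $-\bL Pu$. By \eqref{eq:mm}, the linearization of the equation in $u$, paired with $u'$, is $\omega_\bL(Pu',\bL Pu)=\bg(Pu',Pu)$. It is therefore the invertible operator $P^*P$. The implicit function theorem in H\"older spaces and elliptic regularity give $u(x)$.
\end{proof}

Put $\cY=\cT\times\cM$. At the point defined by $x\in Z$, we write its tangent vectors as $(t,h)\in T\cT\oplus H$, and we define
\[
p_x\colon T_x\XXX\longrightarrow T\cT\oplus H,\qquad p_x(\dot J,w)=([\dot J],w_0).
\]
A vector is \emph{tangent to $Z$} if it is the velocity of a smooth path in $Z$.

\begin{proposition}\label{prop:product}
The map $x\mapsto([J],[D])$ induces homeomorphisms
\[
Z/\Aut_0(E_K)\cong\cY,\qquad \cU^*\cong\cN\times\cM,
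\]
and both quotient maps have smooth local sections. The space $\cY$ is also the irreducible locus of $\cU^{Flat}(G)$ and the stable locus of $\cU^{Higgs}(G)$. The differential of $Z\to\cY$ is $p_x$, and for any $\dot J$ and $h$ there is a vector $(\dot J,w)$ tangent to $Z$ with $w_0=h$.
\end{proposition}

\begin{proof}
An isotopy of $\Sigma$ lifts to $E_K$ by parallel transport for $A$. It also lifts to $E_G$ by parallel transport for $D$, and this lift preserves $D$ because $D$ is flat. Hence $\widetilde\GGG$ does not change $[D]\in\cM$, and the maps are well defined. They are onto by (A).

Suppose that two triples have the same image. After applying a lift to $E_K$ of an element of $\Diff_0(\Sigma)$, respectively of $\HHH$, we may assume that they have the same $J$. Their flat connections are $\GGG$-equivalent, so the triples are $\KKK$-equivalent by (A). The same argument shows that $Z/\Aut_0(E_K)$ is the stable locus of $\cU^{Higgs}(G)$ and the irreducible locus of $\cU^{Flat}(G)$.

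Lemma~\ref{lem:ift} gives the continuity of the inverse maps. Applied to local families of complex structures and flat connections, it also gives the sections and the required paths. Finally, a path in $Z$ has $d_Dw=0$, so $[w]=[w_0]$ in $H^1(d_D)$.
\end{proof}

\subsection{The quarter turn}

If $x=(J,A,\psi)$ lies in $Z$, then so does $x'=(J,A,J\psi)$, because $[J\psi\wedge J\psi]=[\psi\wedge\psi]$. The map $x\mapsto x'$ commutes with $\Aut_0(E_K)$. We thus have two smooth maps
\[
\rho,\rho'\colon\cY\longrightarrow\cM,\qquad \rho=[A+i\psi],\qquad \rho'=[A+iJ\psi],
\]
the first of which is the projection. Consider the isometry $R(a,b)=(a,Jb)$ of $W$. It satisfies
\begin{equation}\label{eq:R}
R\bI=\bI R,\qquad R\bJ=-\bK R,\qquad R\bK=\bJ R,\qquad P_{x'}=RP_x .
\end{equation}
Hence it carries $H$ at $x$ to $H$ at $x'$, and $(Rw)_0=Rw_0$. The next result is the key step.

\begin{proposition}\label{prop:key}
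The vector $e(\dot J)_0\in H$ depends only on $t=[\dot J]$. Denote it by $\Theta t$, and put
\[
h'=h-\bK\Theta t,\qquad w'=w-\bK e .
\]
Then $\Theta(it)=\bI\Theta t$, and we have the closed forms on $\cY$
\begin{equation}\label{eq:pull}
\rho^*\Omega_\bJ=\omega_\bI[h]-i\omega_\bK[h],\qquad \rho'^*\Omega_\bJ=\omega_\bI[h']+i\omega_\bJ[h'].
\end{equation}
Their pull-backs to $Z$ are given by the same formulae, with $w,w'$ in place of $h,h'$.
\end{proposition}

\begin{proof}
Along a path in $Z$ with velocity $(\dot J,w)$, the derivative of $J\psi=-\psi\circ J$ is $J\dot\psi-\psi\circ\dot J$. That is,
\begin{equation}\label{eq:Dprime}
\dot D=w,\qquad \dot D'=R(w-\bK e).
\end{equation}
Projecting to $H$, we obtain $d\rho'([\dot J],w_0)=R(w_0-\bK e_0)$. Every $\dot J$ occurs with $w_0=0$, so $e_0$ depends only on $[\dot J]$, and $d\rho'(t,h)=Rh'$. Complex linearity follows from $e(J\dot J)=\bI e(\dot J)$. By \eqref{eq:R}, $\Omega_\bJ(R\cdot,R\cdot)=\omega_\bI+i\omega_\bJ$. The formulae now follow because Goldman's form can be evaluated on any closed representatives, either $h$ and $Rh'$ or $w$ and $Rw'$.
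\end{proof}

The operators $\bI,\bJ,\bK$ on $H$ and the map $\Theta$ are natural under $\Aut_0(E_K)$. By Lemma~\ref{lem:hodge} they are smooth tensors on $\cY$.

\begin{lemma}\label{lem:iso}
The forms $\omega_\bJ[e]$, $\omega_\bK[e]$, $\omega_\bJ[\Theta t]$ and $\omega_\bK[\Theta t]$ vanish.
\end{lemma}

\begin{proof}
The first two vanish because $e$ lies in the first summand of $W$, while $\bJ e$ and $\bK e$ lie in the second. In dimension two, $[(\psi\circ\dot J)\wedge\psi]=\frac12(\tr\dot J)[\psi\wedge\psi]$, and $\tr\dot J=0$. So $e\perp\bK O$ by \eqref{eq:mm}. Replacing $\dot J$ by $J\dot J$ gives $e\perp\bJ O$. Thus $e-e_0$ lies in $O\oplus\bI O$, which both $\bJ$ and $\bK$ map to $\bJ O\oplus\bK O$. Hence $\omega_\bL[e_0]=\omega_\bL[e]=0$ for $\bL=\bJ,\bK$.
\end{proof}

\section{Universal moduli of Hitchin's equations}

\subsection{The complex structure and comparison with $\cU^{Higgs}(G)$}

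Put $m=\frac12\bK\Theta t$ and $k=h-m$, so that
\[
h=k+m,\qquad h'=k-m .
\]
Let $\II$ be the almost complex structure on $\cY$ which acts by $(t,k)\mapsto(it,\bI k)$. Since $\Theta$ is complex linear, in the original splitting it is
\begin{equation}\label{eq:IY}
\II(t,h)=(it,\bI h+\bJ\Theta t).
\end{equation}

\begin{proposition}\label{prop:int}
The structure $\II$ is integrable, and it is the complex structure induced by \eqref{eq:defI} on the stable locus of $\cU^{Higgs}(G)$.
\end{proposition}

\begin{proof}
By \eqref{eq:pull}, the complex $2$-form $\beta=\omega_\bJ[k-m]+i\omega_\bK[k+m]$ is closed. Expanding,
\[
\beta(v_1,v_2)=\Omega_\bI(k_1,k_2)+\Omega_\bI(m_1,m_2)-\overline{\Omega_\bI}(k_1,m_2)-\overline{\Omega_\bI}(m_1,k_2).
\]
The second term vanishes by Lemma~\ref{lem:iso}, since $\bK$ preserves $\omega_\bJ$ and $\omega_\bK$ up to sign. The vector $m$ is $\bI$-antilinear in $t$, and $\overline{\Omega_\bI}$ is $\bI$-antilinear in each argument. So the last two terms are complex linear in $t_2$ and $t_1$ respectively. They therefore lie in the ideal generated by $dz_1,\dots,dz_r$, where the $z_j$ are local holomorphic coordinates on $\cT$. With $\dim_\CC\cM=2d$, we get
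\[
\Xi:=dz_1\wedge\dots\wedge dz_r\wedge\beta^d=dz_1\wedge\dots\wedge dz_r\wedge\Omega_\bI[k]^d .
\]
The first expression is closed. The second is nowhere zero and has type $(\dim_\CC\cY,0)$. Integrability follows by a standard argument (cf.\ \cite{Hit00}). Any $(1,0)$-form $\theta$ satisfies $\theta\wedge\Xi=0$, so $d\theta\wedge\Xi=0$ and $(d\theta)^{0,2}=0$, and the Newlander--Nirenberg theorem applies.

Now let $q$ be the projection from stable Higgs triples to $\cY$. As $\GGG$ preserves $\II$, it is enough by (A) to examine $dq$ at a point $x\in Z$. By Lemma~\ref{lem:ift}, a family of Higgs triples through $x$ is smoothly gauge equivalent to a family in $Z$, and the two velocities differ by an element of $\bI O$. Since $p_x$ vanishes on $\bI O$, we have $dq=p_x$, which is onto. Comparing \eqref{eq:defI} with \eqref{eq:IY} gives $p_x\II=\II p_x$.
\end{proof}

\subsection{The metric structure}

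\begin{proof}[Proof of Theorem~\ref{thm:I}]
By Proposition~\ref{prop:product}, $\cU^*=\cN\times\cM$ is non-empty and is the fibre product $\cN\times_\cT\cY$ of two holomorphic submersions. It is therefore a complex submanifold of $\cN\times(\cY,\II)$, and its two projections are holomorphic. This property determines the complex structure.

By \eqref{eq:pull} and \eqref{eq:quat}, we have the closed form on $\cY$
\[
\tfrac12\Real(\rho^*\Omega_\bJ+\rho'^*\Omega_\bJ)=\tfrac12\omega_\bI[k+m]+\tfrac12\omega_\bI[k-m]=\omega_\bI[k]-\tfrac14\omega_\bI[\Theta t].
\]
The same calculation with $w,e$ in place of $h,\Theta t$ shows that its pull-back to $Z$ is $\bsi^\II$. It has type $(1,1)$, because $k$ and $\Theta t$ are complex linear. Together with (D), this shows that $\bom^\II_{\alpha,\varepsilon}$ descends to a closed $(1,1)$-form on $\cU^*$.

Describe a tangent vector $v$ to $\cU^*$ by the independent components $n\in T\cN$ and $k\in H$, and put $t=d\pi(n)$. Then
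\begin{equation}\label{eq:gI}
\bg^\II_{\alpha,\varepsilon}(v,v)=\alpha|k|^2+\Big(\varepsilon|n|^2-\frac\alpha4|\Theta t|^2\Big).
\end{equation}
For $\varepsilon=-1$ the bracket is negative definite in $n$, which proves (2). For $\varepsilon=1$ it is degenerate exactly when $4/\alpha$ is an eigenvalue of the Hermitian operator $(\Theta\,d\pi)^*(\Theta\,d\pi)$, whose rank is at most $3g(\Sigma)-3$. It is positive definite when $4/\alpha$ exceeds all the eigenvalues. This proves (1).

On a fibre over $\cN$ we have $n=0$ and $k=h$, so \eqref{eq:gI} restricts to $\alpha\bg$. Hence $\bsi^\II$ is a coupling form, and its connection is the $\II$-invariant distribution $\{k=0\}$. For a horizontal lift $X$, the form $i_X\bsi^\II$ vanishes on the fibres, and so does $L_X\bsi^\II=d\,i_X\bsi^\II$. Thus parallel transport, wherever defined, preserves the K\"ahler forms of the fibres.
\end{proof}

\begin{remark}\label{rem:transport}
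Parallel transport does not in general preserve the metrics of the fibres. Take $G=\mathrm{SL}(2,\CC)$. Where $\psi=0$ we have $\Theta=0$, so the transport is the identity on the moduli space of irreducible flat $K$-connections. Let $a$ be a harmonic form representing a tangent vector to that space. The squared norm of its class is the minimum of $\int B(a\wedge Ja)$ over all representatives, so its derivative in the direction $\dot J$ is $-\int B(a\wedge(a\circ\dot J))$. This vanishes for all $\dot J$ only if the quadratic differential $B(a^{1,0},a^{1,0})$ is zero. But that differential is the Hitchin map on the cotangent bundle of the moduli space of stable bundles, which is not identically zero \cite{HitDuke}.

Shrinking $\cU^*$ does not help. The solution in Lemma~\ref{lem:ift} is real analytic in analytic families (cf.\ \cite{Sle}). So the horizontal Lie derivative of the fibre metric is a non-zero real analytic tensor on the connected manifold $\cY$, and it vanishes on no open set.
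\end{remark}

\section{Universal moduli of the coupled harmonic equations}

In this section $\cY=\cT\times\cM$ has the product complex structure $\JJ(t,h)=(it,\bJ h)$. Since $p_x\JJ=\JJ p_x$, it is the structure induced by \eqref{eq:defJ} on the irreducible locus of $\cU^{Flat}(G)$. We use the convention $d^cf=-df\circ\JJ$. The function $\nu=\|\psi\|^2_{L^2}=\int B(\psi\wedge J\psi)$ on $\XXX$ restricts to an invariant function on $Z$, and so defines a smooth function $\cE$ on $\cY$.

\begin{proposition}\label{prop:pot}
The form $\frac12dd^c\cE$ pulls back to $\bsi^\JJ$ on $Z$. With $l=h-\Theta t-\bK\Theta t$,
\[
\tfrac12dd^c\cE=\omega_\bJ[l]-\omega_\bI[\Theta t].
\]
\end{proposition}

\begin{proof}
We have
\[
d\nu(\dot J,w)=2\int B(\dot\psi\wedge J\psi)-\int B(\psi\wedge(\psi\circ\dot J)).
\]
At $x\in Z$ this vanishes on $O$ by gauge invariance, and on $\bJ O$ because $d_AJ\psi=0$. By Proposition~\ref{prop:product}, any $v=(\dot J,w)$ with $d_Dw=0$ differs from a vector tangent to $Z$ by an element of $O\oplus\bJ O$. So $d\cE(p_xv)=d\nu(v)$ for all such $v$. These vectors form a $\JJ$-invariant space, and therefore $d^c\cE$ pulls back to $d^c\nu$ on $Z$.

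Write $\psi'=J\psi$. Using $\psi\circ J\dot J=-\dot\psi-J\dot\psi'$, we find
\[
d^c\nu=\int B(-2a\wedge\psi'-\psi\wedge\dot\psi+\psi'\wedge\dot\psi'),
\]
and hence
\[
\tfrac12dd^c\nu(v_1,v_2)=\int B(a_1\wedge\dot\psi'_2+\dot\psi'_1\wedge a_2-\dot\psi_1\wedge\dot\psi_2+\dot\psi'_1\wedge\dot\psi'_2).
\]
Since $\dot D=a+i\dot\psi$ and $\dot D'=a+i\dot\psi'$, this says that
\begin{equation}\label{eq:ddc}
\tfrac12dd^c\cE=\Real\rho^*\Omega_\bJ-\Real\rho'^*\Omega_\bJ+\Imag\rho'^*\Omega_\bJ=\omega_\bI[h]-\omega_\bI[h']+\omega_\bJ[h'].
\end{equation}
Put $C=\omega_\bJ(e_1,w'_2)+\omega_\bJ(w'_1,e_2)$. By \eqref{eq:quat} and Lemma~\ref{lem:iso},
\[
\omega_\bI[w]=\omega_\bI[w'+\bK e]=\omega_\bI[w']-\omega_\bI[e]-C,\qquad \omega_\bJ[w'-e]=\omega_\bJ[w']-C.
\]
So the pull-back of \eqref{eq:ddc} to $Z$ is $\omega_\bJ[w'-e]-\omega_\bI[e]=\bsi^\JJ$. The same two identities hold with $h,h',\Theta t$ in place of $w,w',e$, and they give the stated formula.
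\end{proof}

In \cite{AGGT} the potential on the base is described as induced from $\JJJ$. We read this as a potential for the reduced K\"ahler form on $\cN$, and check that one exists.

\begin{lemma}\label{lem:N}
The K\"ahler form of $\cN$ equals $dd^c\nu_\cN$ for a function $\nu_\cN$ on $\cN$.
\end{lemma}

\begin{proof}
The flux identifies $\mathrm{Symp}_0(\Sigma,\omega)/\HHH$ with $H^1(\Sigma,\RR)$ \cite[Chapter~10]{MS}. This group acts holomorphically on $\cN$. It is simply transitive on the fibres of $\pi$, by uniqueness of the cscK metric and Moser's theorem. The generator of a class at $[J]$ is $-L_yJ$, where $i_y\omega$ is the harmonic representative. Since $JL_yJ=L_{Jy}J$, the complex structure of $\cN$ acts on these generators as the Hodge star.

Fix a Lagrangian subspace $\Lambda\subset H^1(\Sigma,\RR)$. Then $\Lambda\oplus*\Lambda=H^1(\Sigma,\RR)$ for every $J$. So the action of $\Lambda$ extends to a holomorphic action of $\Lambda\otimes\CC$, which makes $\pi$ a principal $\CC^{g(\Sigma)}$-bundle. By (C) and Cartan's Theorem~B this bundle is trivial. Thus $\cN$ is Stein and contractible, and every closed real $(1,1)$-form on it has a potential.
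\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
The two moduli spaces agree by Lemma~\ref{lem:cubic}. The map $\cU^*\to\cU^{Flat}(G)$ is $\pi\times\mathrm{id}_\cM$, which is holomorphic. By Proposition~\ref{prop:pot} and Lemma~\ref{lem:N}, $\bom^\JJ_{\alpha,\varepsilon}$ descends to $dd^c(\varepsilon\nu_\cN+\frac\alpha2\cE)$. The vector $l$ is complex linear in $v$, since
\[
l(\JJ v)=\bJ h-\bI\Theta t-\bJ\Theta t=\bJ l(v).
\]
In the independent components $n\in T\cN$ and $l\in H$, we therefore have
\[
\bg^\JJ_{\alpha,\varepsilon}(v,v)=\alpha|l|^2+\big(\varepsilon|n|^2-\alpha|\Theta t|^2\big).
\]
The remaining assertions follow from this exactly as they did from \eqref{eq:gI}.
\end{proof}

\end{document}
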